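\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Free tails and Leavitt path algebras]{Free tails and the Leavitt path algebras of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We stabilize the Leavitt path algebra of a countable graph by attaching tails to it freely. For graphs satisfying Condition~(K), we prove that two stabilized algebras are Morita equivalent if and only if the graph $C^*$-algebras are stably isomorphic after tensoring with $\Oi$. The same holds for isomorphism in the unital case. Thus Kirchberg's classification of non-simple purely infinite $C^*$-algebras has an exact algebraic counterpart for graphs, over any field, with infinitely many vertices, edges and ideals allowed. The equivalences are defined over $\Z$ and are built from substitutions in the generators.
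\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} are generated by partial isometries whose relations can be read from a finite graph. By 2000 the construction had been extended to every countable graph \cite{BPRS,FLR}. Drinen and Tomforde \cite{DT} then showed that a vertex emitting infinitely many edges can be traded for an infinite tail without changing the Morita class of the algebra. This made the structure theory of row-finite graphs available in general.

A few years later the same relations were imposed over an arbitrary field $k$, giving the Leavitt path algebra $L_k(E)$ \cite{AA,AMP}. Theorem after theorem about $C^*(E)$ turned out to hold for $L_k(E)$ too, and it became a central problem to decide whether the two families have the same classification \cite{AT,CH}.

On the analytic side much is known. R{\o}rdam \cite{Ro} classified the simple Cuntz--Krieger algebras, and Eilers, Restorff, Ruiz and S{\o}rensen \cite{ERRS} classified all unital graph algebras. Kirchberg \cite{Ki,Ga} classified the separable nuclear algebras that absorb $\Oi$, whatever their ideal lattice.

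These proofs depend on approximation, and the algebraic results are much more limited. Abrams, Louly, Pardo and Smith \cite{ALPS} classified the purely infinite simple algebras of finite graphs under an extra hypothesis on the sign of a determinant. Ruiz and Tomforde \cite{RT} treated unital simple algebras of graphs with infinitely many edges. Corti\~nas and Montero \cite{CM} removed the hypothesis on the sign at the price of replacing isomorphism by homotopy equivalence. Johansen and S{\o}rensen \cite{JS} showed that the sign matters for $*$-isomorphism over $\Z$.

Kirchberg's theorem concerns algebras that have been stabilized by a tensor product with $\Oi$. In this paper we find an algebraic stabilization that does the same work. We attach tails as in \cite{DT}, but we attach them everywhere, and we impose no relations between a new tail and the edges already present. Each tail freely adjoins a copy of the Leavitt algebra $L_\infty$. We call the resulting algebra $L_k(E)^\sharp$. Our main result, Theorem~\ref{thm-main}, says that if $E$ and $F$ are countable graphs satisfying Condition~(K), then
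\[
C^*(E)\otimes\Oi\otimes\cK\cong C^*(F)\otimes\Oi\otimes\cK
\]
if and only if $L_k(E)^\sharp$ and $L_k(F)^\sharp$ are Morita equivalent as $k$-algebras. For graphs with finitely many vertices, $C^*(E)\otimes\Oi\cong C^*(F)\otimes\Oi$ if and only if $L_k(E)^\sharp\cong L_k(F)^\sharp$. When the graph $C^*$-algebras are purely infinite the factor $\Oi$ may be dropped. We do not settle the classification of the unstabilized algebras $L_k(E)$.

In Section~\ref{sec-stab} we define the stabilization and a chain complex filtered by the ideals generated by projections. In Section~\ref{sec-handles} we show that an equivalence of these complexes can be carried out by substitutions in the generators. This is the heart of the paper. In Section~\ref{sec-det} we recover the complex from the algebra, and so classify the stabilized algebras of all graphs. In Section~\ref{sec-cstar} we compare this classification with that of the $C^*$-algebras.

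Several ingredients have earlier sources. The algebras we use are Bergman's \cite{Be}; see also \cite{AG}. Our two moves are Tietze transformations, and moves of this kind for finite Bergman algebras were studied by Preusser \cite{Pr}. For graphs with finitely many ideals, the complex is a version of the one with which Bentmann and Meyer classified purely infinite graph $C^*$-algebras \cite{BM,Bt}. The last step of our argument combines Whitehead's lemma with the Eilenberg swindle.

\section{The stabilized graph}\label{sec-stab}

Graphs are countable, and we follow the conventions of \cite{DT}. Throughout, $K$ is a commutative unital ring with a possibly trivial involution, and $k$ is a field. We write $\N X$ and $\Z X$ for the free commutative monoid and the free abelian group on $X$. It will be convenient to work with objects more general than graphs.

\begin{defn}
A \emph{presentation} $P=(X,H)$ consists of a countable set $X$ of \emph{vertices} and a countable set $H$ of \emph{handles}. Each handle $h$ has two nonzero \emph{ends} $a_h,b_h\in\N X$, and we write $h\colon a_h\to b_h$. Elements of $\N X$ are called \emph{objects}. The monoid $M(P)$ is the quotient of $\N X$ by the relations $a_h=b_h$. We write $a\le b$ if $a+c=b$ in $M(P)$ for some $c$.
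\end{defn}

We regard an object as a diagonal matrix of vertices. Let $B_K(P)$ be the universal $*$-algebra generated by mutually orthogonal projections $x\in X$ and the entries of matrices $u_h=b_hu_ha_h$ satisfying
\[
u_h^*u_h=a_h,\qquad u_hu_h^*=b_h .
\]
Let $\cC_K(P)$ be the additive $*$-category whose objects are the finite lists of vertices, and whose morphisms $a\to b$ are the matrices $u=bua$ over $B_K(P)$. Permuting a list changes it by a unitary, so we identify a list with its sum. To define an additive $*$-functor on $\cC_K(P)$, one chooses an object for each vertex and a unitary for each handle. Objects that are equal in $M(P)$ are unitarily isomorphic.

\begin{ex}
A row-finite graph $E$ gives a presentation with vertex set $E^0$ and a handle $h_v\colon v\to\sum_{s(e)=v}r(e)$ for each vertex $v$ that is not a sink. Its algebra is $L_K(E)$, and $u_{h_v}$ is the column $(e^*)_{s(e)=v}$.
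\end{ex}

Say that $a$ is \emph{supported in} $b$ if $a\le nb$ for some $n$. Identifying objects that are supported in each other gives a semilattice $S(P)$. We call the class $|a|\in S(P)$ the \emph{support} of $a$. Thus $|a+b|=|a|\vee|b|$, and $|a|=0$ only for $a=0$. For a handle we put $|h|=|a_h|=|b_h|$.

Suppose that a set $I$ is labelled by elements $|i|$ of a semilattice. We write $(\Z I)_\sigma$ for the span of the $i$ with $|i|\le\sigma$. A homomorphism between two such groups is \emph{filtered} if it preserves these subgroups.

\begin{defn}
The \emph{complex} $C(P)$ is
\[
C_1(P)=\Z H\xrightarrow{\ \partial\ }C_0(P)=\Z X,\qquad \partial h=b_h-a_h .
\]
A \emph{filtered equivalence} $C(Q)\to C(P)$ consists of an isomorphism $S(Q)\cong S(P)$, which we treat as an identification, and a filtered chain map $f$ such that $C(Q)_\sigma\to C(P)_\sigma$ is a quasi-isomorphism for every $\sigma$.
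\end{defn}

\begin{defn}
Let $p,q_1,q_2,\dots$ be nonzero objects. To \emph{add the tail} $T(p;q_1,q_2,\dots)$ is to add new vertices $e_1,e_2,\dots$ and handles
\[
t_n\colon e_{n-1}\to q_n+e_n\qquad(n\ge1),\qquad\text{where } e_0=p .
\]
We call $p$ the \emph{base} of the tail. The tail is \emph{admissible} if $|q_n|=|p|$ for all $n$, and \emph{standard} if $q_n=p$ for all $n$.
\end{defn}

On the old objects, adding a tail amounts to freely adjoining isometries $w_n\colon q_n\to p$ with orthogonal ranges. Indeed, the first $n$ handles give a unitary $q_1+\dots+q_n+e_n\to p$. Conversely, one recovers $e_n$ as the projection $1_p-\sum_{i\le n}w_iw_i^*$. So a standard tail freely adjoins a unital copy of $L_\infty$ at $p$. The tail that \cite{DT} adds at an infinite emitter $v$ with edges $g_1,g_2,\dots$ is $T(v;r(g_1),r(g_2),\dots)$.

\begin{defn}
Let $P^\circ$ be obtained from $P$ by adding one standard tail at every vertex. Let $P^+$ be obtained from $P$ by adding countably infinitely many standard tails at every nonzero object. The \emph{stabilization} of $P$ is $P^\sharp=(P^\circ)^+$.

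For a graph $E$, fix a desingularization \cite[Definition 2.2]{DT}. Let $P_E$ be its presentation, and write $S(E)$ and $C(E)$ for $S(P_E)$ and $C(P_E)$. We define
\[
L_K(E)^\sharp=\bigoplus_{v,w\in E^0}v\,B_K(P_E^\sharp)\,w .
\]
If $E^0$ is finite we put $\one_E=\sum_{v\in E^0}v$.
\end{defn}

The same corner of $B_K(P_E)$ is $L_K(E)$, so $L_K(E)^\sharp$ arises from $L_K(E)$ by freely adjoining copies of $L_\infty$ at idempotent matrices. Every vertex of $P_E^\sharp$ is a summand of an object in $\N E^0$. Hence $L_K(E)^\sharp$ is Morita equivalent to $B_K(P_E^\sharp)$. Theorem~\ref{thm-main} will show that the Morita class, and in the unital case the isomorphism class, does not depend on the desingularization.

\begin{defn}
Apart from renaming, we allow two \emph{moves} on a presentation $(X,H)$.
\begin{itemize}
\item[(M1)] Add a countable set of new vertices $e$, each with one handle $e\to c_e$, where $0\neq c_e\in\N X$; or perform the inverse operation.
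\item[(M2)] Choose $H'\subseteq H$. Replace the ends of each $h\in H'$ by objects equal to them in $M(X,H\setminus H')$, and interchange the two ends if desired.
\end{itemize}
We write $P\sim Q$ if finitely many moves lead from $P$ to $Q$.
\end{defn}

Each move induces an isomorphism of monoids that fixes the classes of the surviving vertices.

\begin{lem}\label{lem-moves}
If $P\sim Q$, then there is a $K$-linear $*$-equivalence between $\cC_K(P)$ and $\cC_K(Q)$ that induces the corresponding isomorphism of monoids.
\end{lem}

\begin{proof}
For (M1), the inclusion has a quasi-inverse that sends $e$ to $c_e$ and each new handle to an identity. The new handles provide the required natural unitary.

For (M2), interchanging the ends replaces $u_h$ by $u_h^*$. To change the ends to $a_h'$ and $b_h'$, choose unitaries $v_h\colon a_h'\to a_h$ and $w_h\colon b_h\to b_h'$ in $\cC_K(X,H\setminus H')$. The substitution $u_h'\mapsto w_hu_hv_h$ is an isomorphism of categories, with inverse $u_h\mapsto w_h^*u_h'v_h^*$.
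\end{proof}

We call $P$ \emph{properly infinite} if $2a\le a$ for every object $a$. It is enough to check this on vertices. In a properly infinite presentation, $|a|\le|b|$ is equivalent to $a\le b$. The next lemma is the monoid form of an observation of Cuntz \cite{Cu}.

\begin{lem}\label{lem-group}
Let $P$ be properly infinite and let $\sigma\in S(P)$. The elements of $M(P)$ with support $\sigma$ form a group $M(P)_\sigma$, and the natural map $M(P)_\sigma\to H_0(C(P)_\sigma)$ is an isomorphism.
\end{lem}

\begin{proof}
If $a,b\in M(P)_\sigma$, then $b=a+b+c$ for some $c$, and $b+c\in M(P)_\sigma$. So every equation $a+z=b$ is solvable in $M(P)_\sigma$, which is therefore a group. Let $0_\sigma$ be its identity.

A chain of relations between objects of support $\sigma$ uses only handles with $|h|\le\sigma$, so the natural map is well defined. Its inverse sends a vertex $x$ with $|x|\le\sigma$ to $x+0_\sigma$.
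\end{proof}

\begin{lem}\label{lem-tails}
Let $P'$ be obtained by adding a countable family of admissible tails to $P=(X,H)$.
\begin{itemize}
\item[(a)] We have $S(P')=S(P)$. The inclusion $C(P)\to C(P')$ is a filtered equivalence, and it has a filtered chain map as a left inverse.
\item[(b)] If $P$ is properly infinite, then so is $P'$, and $M(P')=M(P)$.
\item[(c)] If $P$ is properly infinite, then up to moves that keep $X$, the presentation $P'$ depends only on the classes in $M(P)$ of the bases of the tails, counted with multiplicity.
\end{itemize}
\end{lem}

\begin{proof}
(a) The assignment $e_n\mapsto|p|$ respects the new handles, so it gives a left inverse to $S(P)\to S(P')$. The latter map is onto because $q_{n+1}\le e_n\le p$.

In the quotient $C(P')/C(P)$ we have $\partial t_1=e_1$ and $\partial t_n=e_n-e_{n-1}$ for $n>1$. All of these basis elements have support $|p|$, so every level of the quotient is acyclic. A left inverse of the inclusion is given by $t_n\mapsto0$ and $e_n\mapsto p-q_1-\dots-q_n$.

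(b) We have $2e_n\le2p\le q_{n+1}\le e_n$. Now apply (a) and Lemma~\ref{lem-group}.

(c) We treat all the tails simultaneously. By (M2), we may replace $p$ and the $q_n$ by objects equal to them in $M(P)$.

Next consider a tail $T(p;r_1,r_2,\dots)$ and a set of pairwise nonconsecutive indices $n\geq 1$. Using $t_{n+1}$, move (M2) changes $t_n$ to
\[
e_{n-1}\to r_n+r_{n+1}+e_{n+1}.
\]
The vertex $e_n$ then occurs only in $t_{n+1}$, and (M1) deletes it. Taking the odd indices and then the even indices, we see that the tail can be changed into either of
\[
T(p;r_1+r_2,\,r_3+r_4,\dots)\qquad\text{and}\qquad T(p;r_1,\,r_2+r_3,\dots).
\]
Given two admissible sequences $(q_n)$ and $(q_n')$, solve the equations
\[
r_1=q_1',\qquad r_{2n-1}+r_{2n}=q_n,\qquad r_{2n}+r_{2n+1}=q'_{n+1}
\]
recursively in the group $M(P)_{|p|}$. This connects the two tails.
\end{proof}

For any $P$, the presentation $P^\circ$ is properly infinite, because a standard tail at $x$ gives $2x\le e_n\le x$. For properly infinite $P$ and $Q$ we write
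\[
P\approx Q\qquad\text{if}\qquad P^+\sim Q^+ .
\]

\begin{lem}\label{lem-approx}
Let $P$ be properly infinite. If $P\sim Q$, or if $Q$ is obtained from $P$ by adding admissible tails, then $P\approx Q$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-tails}(c), we may form $P^+$ by choosing one representative of each nonzero class in $M(P)$ and adding infinitely many tails there. The same applies to $Q^+$.

For a single move, choose the representatives among the objects common to $P$ and $Q$. The move can then be made in the presence of the tails. If $Q$ is obtained by adding tails, choose the representatives in $P$, as Lemma~\ref{lem-tails}(b) allows. Both $P^+$ and $Q^+$ are then obtained from $P$ by adding infinitely many admissible tails for each nonzero class, and Lemma~\ref{lem-tails}(c) applies again.
\end{proof}

\begin{ex}
Suppose $C^*(E)$ is purely infinite. Then $P_E$ is properly infinite, since $M(P_E)$ is the monoid of projections of $C^*(E)$ \cite{AMP}. Stabilization does not change this monoid, and it adjoins countably many free copies of $L_\infty$ for each nonzero class. For the graph with one vertex and two loops there is one nonzero class, and
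\[
L_2^\sharp\cong L_2*L_\infty*L_\infty*\cdots .
\]
\end{ex}

\section{Changing the handles}\label{sec-handles}

In the next three lemmas $W=(Z,G)$ is a fixed properly infinite presentation. We add handles to $W$, and we always require the two ends of a new handle to have the same support in $S(W)$. The resulting presentations are properly infinite and have the same semilattice as $W$. All of the moves will keep $Z$.

The first lemma is a cancellation law. A free unitary $a+c\to b+c$ contains more information than a free unitary $a\to b$, but the difference can be pushed into a tail.

\begin{lem}\label{lem-cancel}
For $i$ in a countable set, let $a_i,b_i,c_i$ be nonzero objects with $|a_i|=|b_i|=|c_i|$. Then
\[
W\cup\{a_i+c_i\to b_i+c_i\}\ \approx\ W\cup\{a_i\to b_i\}.
\]
\end{lem}

\begin{proof}
We work with all $i$ at once and omit the index. Begin with the handle $g\colon a+c\to b+c$. By (M1), add a vertex $e$ and a handle $j\colon e\to a$. Then add a standard tail at $a$, with vertices $e_1,e_2,\dots$. By Lemma~\ref{lem-approx}, neither step changes the $\approx$-class.

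Using $j$, move (M2) changes $g$ and the first handle of the tail, so that we have handles
\[
b+c\to c+e,\qquad e\to a+e_1,\qquad e_1\to a+e_2,\qquad\dots
\]
These form the admissible tail $T(b+c;c,a,a,\dots)$, whose first vertex is $e$. So if we omit the handles $j$, what remains is $W$ with a family of admissible tails.

In that presentation $|e|=|b|$ and $c+e=b+c$. By Lemmas~\ref{lem-tails}(b) and~\ref{lem-group}, it follows that $e=b$ there. Hence (M2) replaces $j$ by a handle $a\to b$. We have arrived at $W\cup\{a\to b\}$ with admissible tails added, and Lemma~\ref{lem-approx} completes the proof.
\end{proof}

Let $I$ be a countable set labelled by nonzero elements of $S(W)$, and let $d\colon\Z I\to\Z Z$ be filtered. For each $i$ choose objects $a_i,b_i$ of support $|i|$ with $b_i-a_i=d(i)$. To find them, add an object of support $|i|$ to the negative and positive parts of $d(i)$. Put
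\[
W[d]=W\cup\{a_i\to b_i\}_{i\in I}.
\]
If $a_i',b_i'$ is a second choice, then the handles
\[
a_i+a_i'\to b_i+a_i'\qquad\text{and}\qquad a_i'+a_i\to b_i'+a_i
\]
coincide. By Lemma~\ref{lem-cancel}, $W[d]$ is well defined up to $\approx$.

We call an automorphism of $\Z I$ \emph{elementary} if, for some partition $I=I_1\sqcup I_2$ and some filtered $\nu\colon\Z I_1\to\Z I_2$, it fixes $I_2$ and sends $i\in I_1$ to $i+\nu(i)$.

\begin{lem}\label{lem-slide}
If $\beta$ is elementary, then $W[d]\approx W[d\beta]$.
\end{lem}

\begin{proof}
For $i\in I_1$ write $\nu(i)=\sum_jm_jj$, and put
\begin{align*}
c_i&=a_i+\sum_{m_j>0}m_ja_j+\sum_{m_j<0}(-m_j)b_j,\\
c_i'&=a_i+\sum_{m_j>0}m_jb_j+\sum_{m_j<0}(-m_j)a_j .
\end{align*}
Both objects have support $|i|$, because $\nu$ is filtered. They are equal modulo the handles indexed by $I_2$, and $c_i'-c_i=d\nu(i)$. In forming $W[d]$ we may use the handles $a_i+c_i\to b_i+c_i$ for $i\in I_1$. Move (M2) changes these to $a_i+c_i\to b_i+c_i'$, which gives $W[d\beta]$.
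\end{proof}

We call a countable labelled set \emph{large} if every nonzero label occurs infinitely often.

\begin{lem}\label{lem-swindle}
Let $\alpha\colon\Z J\to\Z I$ be a filtered isomorphism with filtered inverse. Let $N$ be large, and let $d\colon\Z I\to\Z Z$ and $d'\colon\Z N\to\Z Z$ be filtered. Then $W[(d,d')]\approx W[(d\alpha,d')]$.
\end{lem}

\begin{proof}
Partition $N$ into large sets $N_0,N_1,\dots$. The sets $I\sqcup N_0$, $J\sqcup N_0$, $N_1$, $N_2,\dots$ are all large, so they can be identified by bijections that preserve labels. Then $\alpha\oplus1$ becomes an automorphism
\[
\gamma\oplus1\oplus1\oplus\cdots=(\gamma\oplus\gamma^{-1}\oplus\gamma\oplus\gamma^{-1}\oplus\cdots)(1\oplus\gamma\oplus\gamma^{-1}\oplus\gamma\oplus\cdots),
\]
where $\gamma$ and $\gamma^{-1}$ are filtered. Each of the two factors is a product of six elementary automorphisms, by Whitehead's identity
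\[
\begin{pmatrix}\gamma&0\\0&\gamma^{-1}\end{pmatrix}=
\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\gamma^{-1}&1\end{pmatrix}
\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Now apply Lemma~\ref{lem-slide} twelve times.
\end{proof}

To use these lemmas we must place two given presentations over a common $W$. We do this by building $W$ entirely out of tails. Note that Lemmas~\ref{lem-group} and~\ref{lem-tails} identify $M(P^\sharp)_\sigma$ with $H_0(C(P)_\sigma)$.

\begin{thm}\label{thm-moves}
Let $f\colon C(Q)\to C(P)$ be a filtered equivalence. Then $Q^\sharp\sim P^\sharp$, by moves that induce $H_0(f)$ on each group $M(Q^\sharp)_\sigma$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-tails}(a) we may replace $P$ and $Q$ by $P^\circ$ and $Q^\circ$. So we assume that $P=(X,H)$ and $Q=(Y,J)$ are properly infinite, with common semilattice $S$, and we prove that $Q\approx P$.

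\smallskip\noindent\textit{Step 1: a common set of vertices.}
By Lemma~\ref{lem-group}, each $f_0(y)$ is homologous in $C(P)_{|y|}$ to an object of support $|y|$. After changing $f$ by a filtered chain homotopy, we may assume that $f_0(y)$ is such an object.

Since $H_0(f)$ is onto at each level, for every $x\in X$ there are an object $c_x$ of $Q$ of support $|x|$ and a chain $\tau(x)\in C_1(P)_{|x|}$ with
\[
f_0(c_x)=x+\partial\tau(x).
\]
Use (M1) to add the vertices $Y$ to $P$, with handles $\bar y\colon y\to f_0(y)$. Likewise add the vertices $X$ to $Q$, with handles $\bar x\colon x\to c_x$. Call the results $P'$ and $Q'$. Both have vertex set $X\sqcup Y$, and each vertex has the same support in both.

\smallskip\noindent\textit{Step 2: comparing the handles.}
Extend $y\mapsto\bar y$ linearly to a map $\lambda$ on $\Z Y$, so that $\partial\lambda=f_0-1$. Define a filtered map $\alpha\colon C_1(Q')\to C_1(P')$ by
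\[
\alpha(j)=f_1(j)-\lambda(\partial j)\quad(j\in J),\qquad
\alpha(\bar x)=\tau(x)-\lambda(c_x)\quad(x\in X).
\]
Then $\partial\alpha(j)=\partial j$ and $\partial\alpha(\bar x)=c_x-x=\partial\bar x$. So $(\alpha,1)$ is a chain map $C(Q')\to C(P')$.

The inclusion $C(Q)\to C(Q')$ is a filtered equivalence. So is the retraction $C(P')\to C(P)$ given by $\bar y\mapsto0$ and $y\mapsto f_0(y)$. Composing $(\alpha,1)$ with these two maps gives $f$, so $(\alpha,1)$ is a quasi-isomorphism at each level. It is the identity in degree $0$, and the five lemma shows that $\alpha$ is bijective at each level. Thus $\alpha$ has a filtered inverse.

\smallskip\noindent\textit{Step 3: a common base.}
Use (M1) to add the same family $N$ of handles $z\to c_z$ to both $P'$ and $Q'$. Here the $z$ are new vertices and the $c_z\in\N X$ are chosen so that $N$ is large. Let $Z'$ be the resulting set of vertices.

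Next, for each pair of nonzero objects $p,q\in\N Z'$ with $|p|=|q|$ in $S$, add the admissible tail $T(p;q,q,\dots)$ to both presentations. Call the results $P''$ and $Q''$. By Lemma~\ref{lem-approx}, $P\approx P''$ and $Q\approx Q''$.

Let $W$ consist of all the vertices of $P''$ and only the handles of these tails. We claim that $W$ is properly infinite with $S(W)=S$. The support map to $S$ respects the handles of $W$. Conversely, suppose $p,q\in\N Z'$ with $p\ne0$ and $|q|\le|p|$ in $S$. The tail $T(p;p+q,p+q,\dots)$ shows that $p+q\le p$ in $M(W)$. Finally, a vertex $e_n$ of $T(p;q,q,\dots)$ satisfies $q\le e_n\le p$ in $M(W)$, and $2p\le q$ by what we have just shown. This proves the claim.

\smallskip\noindent\textit{Step 4: conclusion.}
Let $d$ be the differential of $C(P')$ and let $d'$ be the differential on $\Z N$. Then $P''$ is a choice of $W[(d,d')]$, and by Step~2, $Q''$ is a choice of $W[(d\alpha,d')]$. Lemma~\ref{lem-swindle} gives $Q''\approx P''$.

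The vertices $Y$ are kept in passing from $Q$ to $P'$, and $y=f_0(y)$ in $M(P')$. Hence the induced isomorphism of monoids is the one given by $H_0(f)$.
\end{proof}

\section{Determinants}\label{sec-det}

We now show that stabilization loses none of the complex. We work over a field $k$. By Bergman's theorem \cite[Theorem 5.2]{Be} and passage to direct limits, every finitely generated projective $B_k(P)$-module is isomorphic to an object of $\cC_k(P)$. Moreover, two objects are isomorphic exactly when they are equal in $M(P)$. A $k$-linear Morita equivalence between $B_k(Q)$ and $B_k(P)$ therefore gives a $k$-linear equivalence $\cC_k(Q)\to\cC_k(P)$.

\begin{defn}
An isomorphism in $\cC_k(X,H)$ is \emph{scalar} if it comes from $\cC_k(X,\emptyset)$. A \emph{determinant} is a function $\delta$ from the isomorphisms of $\cC_k(X,H)$ to an abelian group that vanishes on scalar isomorphisms and satisfies
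\[
\delta(uv)=\delta(u)+\delta(v),\qquad\delta(u\oplus v)=\delta(u)+\delta(v).
\]
\end{defn}

\begin{lem}\label{lem-det}
There is a determinant $\det$ with values in $\Z H$ such that $\det u_h=h$ and every determinant factors through $\det$. If $u\colon a\to b$ is an isomorphism, then $\partial\det u=b-a$ and $\det u\in C_1(P)_{|a|}$.
\end{lem}

\begin{proof}
The universal determinant takes values in Bass's relative $K_0$-group of the functor $\cC_k(X,\emptyset)\to\cC_k(P)$ \cite[Chapter VII, \S5]{Ba}. We must show that this group is free on the classes of the $u_h$. By taking direct limits we may assume that $P$ is finite.

Let $R$ be the path algebra with vertex set $X$ and one arrow for each entry of each matrix $u_h$. Then $B=B_k(P)$ is the universal localization of $R$ at the maps $u_h$. The inclusion $k^X\to R$ induces isomorphisms on $K_0$ and $K_1$ (see \cite[\S7]{ABC}). So it suffices to compute the relative group of $R\to B$.

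The ring $R$ is hereditary, and $\operatorname{Tor}^R_1(B,B)=0$ for any universal localization. Hence $\operatorname{Tor}_i^R(B,B)=0$ for all $i>0$. Under this hypothesis, the theorem of Neeman and Ranicki \cite{NR} identifies the relative group with $K_0$ of the thick subcategory of perfect $R$-complexes generated by the cones of the $u_h$. Each $u_h$ is injective over $R$, because its entries are distinct arrows. Its cone is therefore the nonzero module $U_h=\operatorname{coker}u_h$.

We claim that $\operatorname{Hom}(U_h,U_g)$ is $k$ if $h=g$ and is zero otherwise. A map $U_h\to U_g$ is induced by matrices $v,w$ over $R$ with $vu_h=u_gw$, and we may assume that both are homogeneous of the same degree in the path length.
\begin{itemize}
\item If the degree is zero, comparing arrows shows that $v=0$ when $h\ne g$, and that $v$ is a multiple of the identity when $h=g$.
\item If the degree is positive, consider the first column of the equation,
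\[
\sum_jv_{ij}(u_h)_{j1}=\sum_l(u_g)_{il}w_{l1}.
\]
Collecting the paths whose last arrow is $(u_h)_{j1}$ shows that $v=u_gr$ for some matrix $r$. The induced map is then zero.
\end{itemize}
This proves the claim.

It follows that the iterated extensions of the $U_h$ are closed under kernels and cokernels, and that they form an abelian category of finite length whose simple objects are the $U_h$ \cite[\S1.2]{Ri}. The thick subcategory consists of the perfect complexes with cohomology in this category. Its $K_0$-group is thus free on the $[U_h]$, as required.

The function $u\mapsto b-a$ is a determinant that agrees with $\partial\det$ on each $u_h$. So the two are equal.

For the last assertion put $\sigma=|a|$. Delete from $P$ all vertices and handles whose support is at most $\sigma$, and remove the deleted vertices from the ends of the other handles. Those ends remain nonzero, so we obtain a presentation $\bar P$ and a functor $\cC_k(P)\to\cC_k(\bar P)$. By universality, the determinant of the image of $u$ is the image of $\det u$ in $C_1(P)/C_1(P)_\sigma$. But the image of $u$ is the identity of the zero object.
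\end{proof}

\begin{prop}\label{prop-invariant}
A $k$-linear equivalence $\Phi\colon\cC_k(Q)\to\cC_k(P)$ induces a filtered equivalence $f\colon C(Q)\to C(P)$ with $f_0(y)=\Phi(y)$ for each vertex $y$.
\end{prop}

\begin{proof}
Up to natural isomorphism, a $k$-linear additive functor $\Phi$ sends each list to the concatenation of the images of its entries. It then preserves scalar isomorphisms. It also induces homomorphisms of monoids and of semilattices. Put
\[
f_0(y)=\Phi(y),\qquad f_1(j)=\det\Phi(u_j).
\]
By Lemma~\ref{lem-det}, $f$ is a filtered chain map, and $\det\Phi(u)=f_1(\det u)$ for every isomorphism $u$. In particular the construction respects composition of functors.

If $\eta\colon\Phi\to\Phi'$ is a natural isomorphism, then $\tau(y)=\det\eta_y$ is a filtered map with $f_0'-f_0=\partial\tau$. Applying $\det$ to the naturality square of $u_j$ gives $f_1'-f_1=\tau\partial$. Thus a quasi-inverse of $\Phi$ gives an inverse on semilattices and a filtered homotopy inverse to $f$.
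\end{proof}

\begin{thm}\label{thm-alg}
For presentations $P$ and $Q$ the following are equivalent:
\begin{itemize}
\item[(1)] there is a filtered equivalence $C(Q)\to C(P)$;
\item[(2)] $P^\sharp\sim Q^\sharp$;
\item[(3)] $\cC_K(P^\sharp)$ and $\cC_K(Q^\sharp)$ are $*$-equivalent over $K$, for every $K$;
\item[(4)] $B_k(P^\sharp)$ and $B_k(Q^\sharp)$ are Morita equivalent as $k$-algebras, for some field $k$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{thm-moves} gives (1)$\Rightarrow$(2), Lemma~\ref{lem-moves} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. If (4) holds, then Proposition~\ref{prop-invariant} gives a filtered equivalence $C(Q^\sharp)\to C(P^\sharp)$. Composing it with the inclusions and retractions of Lemma~\ref{lem-tails}(a) gives (1).
\end{proof}

\section{Graph $C^*$-algebras}\label{sec-cstar}

For a graph $E$ put $A^E=C^*(E)\otimes\Oi\otimes\cK$. Desingularization preserves Condition~(K) and realizes $C^*(E)$ as a full corner \cite[Lemma 2.7 and Theorem 2.11]{DT}. Until Theorem~\ref{thm-main} we therefore replace each graph by its desingularization, so that it is row-finite with no sinks.

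For $\sigma\in S(E)$ let $E_\sigma$ be the subgraph on the vertices $v$ with $|v|\le\sigma$. If $\sigma=|a|$, then $E_\sigma^0$ is the smallest saturated hereditary set containing the vertices of $a$. Let $I_\sigma^E$ be the corresponding ideal of $C^*(E)$, and put
\[
A_\sigma^E=I_\sigma^E\otimes\Oi\otimes\cK,\qquad D_\sigma^E=c_0(E_\sigma^0)\otimes\Oi\otimes\cK\subseteq A_\sigma^E .
\]
By \cite[Theorem 4.1]{BPRS}, each gauge-invariant ideal is the closure of a directed union of ideals $I_\sigma^E$. An ideal generated by a projection is gauge-invariant, since the projection is homotopic to its translates. It follows that $\sigma\mapsto A_\sigma^E$ is an order isomorphism from $S(E)$ onto the ideals of $A^E$ that are generated by a projection.

For an inclusion $D\subseteq A$, let $K(D,A)$ be the $K_0$-group of the mapping cone. A partial isometry over $A$ between projections $p$ and $q$ over $D$ defines an element of this group. There is a natural exact sequence
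\[
K_1(D)\to K_1(A)\to K(D,A)\xrightarrow{\ \partial\ }K_0(D)\to K_0(A),
\]
in which $\partial$ sends that element to $[q]-[p]$.

\begin{lem}\label{lem-rel}
The complex $K(D_\sigma^E,A_\sigma^E)\to K_0(D_\sigma^E)$ is isomorphic to $C(E)_\sigma$, naturally in $\sigma$, with $h_v$ corresponding to the class of $u_{h_v}$. Its homology is $K_*(A_\sigma^E)$. The same holds for the pair $c_0(E_\sigma^0)\subseteq I_\sigma^E$.
\end{lem}

\begin{proof}
The algebra $C^*(E_\sigma)$ is a full corner of $I_\sigma^E$, and tensoring with $\Oi\otimes\cK$ does not affect $K$-theory. So we need only consider the pair $c_0(E_\sigma^0)\subseteq C^*(E_\sigma)$.

This inclusion factors through the Toeplitz algebra $\mathcal T$ of $E_\sigma$, and $c_0(E_\sigma^0)\to\mathcal T$ is an isomorphism on $K$-theory \cite[\S8]{Ka}. By excision, the $K$-theory of the mapping cone is that of the kernel of $\mathcal T\to C^*(E_\sigma)$. This kernel is a direct sum of algebras of compact operators, one for each vertex $v$, with minimal projection $p_v-\sum_{s(e)=v}s_es_e^*$. That projection is the defect of the natural lift of $u_{h_v}$. Hence the mapping cone has $K_0$ free on the classes of the $u_{h_v}$, and has $K_1=0$.
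\end{proof}

We shall use three facts about projections. Every nonzero projection in $A^E$ is properly infinite, so the first two follow from Cuntz's work \cite[\S1]{Cu}.
\begin{itemize}
\item[(i)] Two full projections of $A_\sigma^E$ with the same class in $K_0(A_\sigma^E)$ are equivalent.
\item[(ii)] If $p$ is full in $A_\sigma^E$, then every element of $K_1(A_\sigma^E)$ is represented by a unitary of $pA^Ep$.
\item[(iii)] Every element of $K_0(D_\sigma^E)$ is represented by a projection of $D_\sigma^E$ that is full in $A_\sigma^E$.
\end{itemize}
For (iii), take a finite set of vertices that has support $\sigma$ and contains those occurring in the given element. At each of them choose a nonzero projection of $\Oi\otimes\cK$ with the required class. Using orthogonal corners of $\cK$, countably many such choices can be made mutually orthogonal.

\begin{prop}\label{prop-down}
An isomorphism $\psi\colon A^F\to A^E$ gives a filtered equivalence $C(F)\to C(E)$ that induces $K_*(\psi)$ at each level.
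\end{prop}

\begin{proof}
The map $\psi$ identifies $S(F)$ with $S(E)$. Define $\phi_0\colon C^*(F)\to A^E$ by $\phi_0(x)=\psi(x\otimes1\otimes e_{11})$. For $w\in F^0$, the projection $\phi_0(p_w)$ is full in $A^E_{|w|}$. By Lemma~\ref{lem-rel}, (i) and (iii), there are partial isometries $z_w$ with $z_w^*z_w=\phi_0(p_w)$ whose range projections $P_w$ are mutually orthogonal and lie in $D^E_{|w|}$.

The formulas $\phi(p_w)=P_w$ and $\phi(s_e)=z_{s(e)}\phi_0(s_e)z_{r(e)}^*$ define a homomorphism $\phi$. It is conjugate to $\phi_0$ by the $z_w$, so it induces the same isomorphisms $K_*(I_\sigma^F)\to K_*(A_\sigma^E)$. It also maps $c_0(F_\sigma^0)$ into $D_\sigma^E$. By Lemma~\ref{lem-rel} and naturality, it induces the required chain map.
\end{proof}

For the converse we use Kirchberg's theorem in the following form, due to Gabe \cite[Theorem J]{Ga}. Let $A$ and $B$ be separable, nuclear, stable, $\Oi$-stable $C^*$-algebras, all of whose ideals satisfy the UCT. Suppose that their primitive ideal spaces are identified with a space $\Omega$. If a class in $KK(\Omega;A,B)$ induces isomorphisms on the $K$-theory of all ideals, then it lifts to an isomorphism $A\cong B$.

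\begin{prop}\label{prop-up}
Suppose $E$ and $F$ satisfy Condition~(K), and let $f\colon C(F)\to C(E)$ be a filtered equivalence. Then there is an isomorphism $A^F\to A^E$ that induces $H_0(f)$ on $K_0$.
\end{prop}

\begin{proof}
By (iii), choose mutually orthogonal projections $P_w\in D^E_{|w|}$, full in $A^E_{|w|}$, whose classes in $K_0(D^E_{|w|})$ are the $f_0(w)$.

Fix $w$ and put $\sigma=|w|$. The projections $P_w$ and $\bigoplus_{s(e)=w}P_{r(e)}$ are both full over $A_\sigma^E$. They have the same class in $K_0(A_\sigma^E)$, because $f_0(\partial h_w)=\partial f_1(h_w)$. By (i), there is a column $V_w$ implementing an equivalence from the first to the second. Its class in $K(D_\sigma^E,A_\sigma^E)=C_1(E)_\sigma$ differs from $f_1(h_w)$ by an element of $\ker\partial=K_1(A_\sigma^E)$. By (ii), we may multiply $V_w$ by a unitary of $P_wA^EP_w$ so that its class is exactly $f_1(h_w)$.

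The $P_w$ and the adjoints of the entries of the $V_w$ form a Cuntz--Krieger $F$-family. We obtain a homomorphism $\phi\colon C^*(F)\to A^E$ that maps each pair $(c_0(F^0_\sigma),I_\sigma^F)$ to $(D_\sigma^E,A_\sigma^E)$ and induces $f$. Hence $K_*(I_\sigma^F)\to K_*(A_\sigma^E)$ is an isomorphism for every $\sigma$.

Under Condition~(K) every ideal is gauge-invariant \cite[Theorem 4.4]{BPRS}. The identification $S(F)=S(E)$ therefore extends to the lattices of all ideals, and so to the primitive ideal spaces. By continuity of $K$-theory, $\phi$ induces an isomorphism on the $K$-theory of each pair of corresponding ideals. These ideals are Morita equivalent to graph algebras, so they satisfy the UCT. We may now apply Gabe's theorem to
\[
\phi\otimes\mathrm{id}\colon A^F\to A^E\otimes\Oi\otimes\cK\cong A^E .\qedhere
\]
\end{proof}

We return to arbitrary graphs.

\begin{thm}\label{thm-main}
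Let $E$ and $F$ be countable graphs, and consider the following statements:
\begin{itemize}
\item[(1)] $C^*(E)\otimes\Oi\otimes\cK\cong C^*(F)\otimes\Oi\otimes\cK$;
\item[(2)] there is a filtered equivalence $C(F)\to C(E)$;
\item[(3)] for every commutative ring $K$, the $K$-algebras $L_K(E)^\sharp$ and $L_K(F)^\sharp$ are Morita equivalent;
\item[(4)] for some field $k$, the $k$-algebras $L_k(E)^\sharp$ and $L_k(F)^\sharp$ are Morita equivalent.
\end{itemize}
Then (2), (3) and (4) are equivalent, and (1) implies them. If $E$ and $F$ satisfy Condition~(K), all four are equivalent.

If $E^0$ and $F^0$ are finite, the same conclusions hold for the following statements:
\begin{itemize}
\item[(1$'$)] $C^*(E)\otimes\Oi\cong C^*(F)\otimes\Oi$;
\item[(2$'$)] there is a filtered equivalence $C(F)\to C(E)$ that sends the homology class of $\one_F$ to that of $\one_E$;
\item[(3$'$)] $L_K(E)^\sharp\cong L_K(F)^\sharp$ as $*$-algebras, for every $K$;
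\item[(4$'$)] $L_k(E)^\sharp\cong L_k(F)^\sharp$ as $k$-algebras, for some field $k$.
\end{itemize}
\end{thm}

\begin{proof}
The first part follows from Theorem~\ref{thm-alg} and Propositions~\ref{prop-down} and~\ref{prop-up}.

For the second part, note that $|\one_E|$ is the largest element of $S(E)$, and that $L_K(E)^\sharp$ is the endomorphism algebra of $\one_E$ in $\cC_K(P_E^\sharp)$.

If (2$'$) holds, then Theorem~\ref{thm-moves} and Lemma~\ref{lem-moves} give a $*$-equivalence carrying $\one_F$ to an object equal to $\one_E$ in $M(P_E^\sharp)$. That object is unitarily isomorphic to $\one_E$, so (3$'$) holds. Clearly (3$'$) implies (4$'$). An isomorphism as in (4$'$) gives an equivalence of the categories of finitely generated projective modules that carries $\one_F$ to $\one_E$. Proposition~\ref{prop-invariant} then gives (2$'$).

Proposition~\ref{prop-down} shows that (1$'$) implies (2$'$). Finally, suppose (2$'$) and Condition~(K) hold. The isomorphism of Proposition~\ref{prop-up} carries the full projection $1\otimes1\otimes e_{11}$ of $A^F$ to a projection that is equivalent, by (i), to the corresponding projection of $A^E$. Passing to corners gives (1$'$).
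\end{proof}

\begin{cor}
Suppose $C^*(E)$ and $C^*(F)$ are purely infinite, and let $k$ be any field. Then $C^*(E)$ and $C^*(F)$ are stably isomorphic if and only if $L_k(E)^\sharp$ and $L_k(F)^\sharp$ are Morita equivalent as $k$-algebras. If the $C^*$-algebras are unital, they are isomorphic if and only if $L_k(E)^\sharp\cong L_k(F)^\sharp$ as $k$-algebras.
\end{cor}

\begin{proof}
A purely infinite graph algebra has real rank zero, and its graph satisfies Condition~(K) \cite{HS}. By \cite{KR}, its stabilization absorbs $\Oi$, and so does the algebra itself if it is unital.
\end{proof}

\section{Concluding Remarks}

Neither the stabilization nor Condition~(K) can be removed from Theorem~\ref{thm-main}.

For the first point, let $E$ have one vertex and two loops, and let $F$ be its Cuntz splice. Both complexes are acyclic and both semilattices have two elements, so $L_\Z(E)^\sharp\cong L_\Z(F)^\sharp$ as $*$-algebras. Before stabilization there is no such isomorphism \cite{JS}. The proof shows where the sign of the determinant is lost. In a graph, each handle is needed to make its own vertex infinite. In Step~3 of Theorem~\ref{thm-moves} the tails take over that role, and the original handles can then be changed freely.

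For the second point, compare a single loop with the graph whose matrix is $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Both semilattices have two elements and both complexes have $H_0\cong H_1\cong\Z$, so the stabilized algebras are Morita equivalent. However, $C(\mathbb T)\otimes\Oi$ is not simple, while the second $C^*$-algebra is.

Theorem~\ref{thm-alg} is not restricted to graphs. It applies equally to finitely separated graphs \cite{AG} and to the Leavitt algebras $L(m,n)$, since these are also given by presentations. Moreover, the equivalences preserve adjoints, so they pass to the enveloping $C^*$-algebras. A filtered equivalence $C(Q)\to C(P)$ therefore also makes the universal $C^*$-algebras of $P^\sharp$ and $Q^\sharp$ Morita equivalent, with no appeal to nuclearity or to the classification theory used in Section~\ref{sec-cstar}.

\end{document}
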